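\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb}
\numberwithin{equation}{section}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\taut}{\mathrm{taut}}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A Closed Formula for the Class of the Jacobian Locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula, in every genus, for the tautological
projection of the locus of Jacobians in the moduli space of abelian
varieties. It comes from a cut-join equation, which evaluates the
$\lambda_g$ integrals with any number of further Hodge classes as
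sums of trigonometric functions over trees.
\end{abstract}

\maketitle

\section{Introduction}

The conjecture of Bouchard, Klemm, Mari\~no and Pasquetti \cite{BKMP}
computes the Gromov-Witten invariants of a toric Calabi-Yau threefold
in all genera. Chen \cite{C} and Zhou \cite{Z} proved it for the
framed vertex $\mathbb{C}^3$, and the general case is now a theorem
of Eynard-Orantin \cite{EO} and Fang-Liu-Zong \cite{FLZ}. On the
moduli space of curves, the framed vertex is an evaluation of the
integrals with three Hodge classes whose weights add up to zero. It is
natural to ask what happens with more Hodge classes and no condition
on the weights. For five classes, still under the Calabi-Yau
condition, formulas were recently conjectured in \cite{GPS}.

A classical problem in which the number of Hodge classes is unbounded
is to find the class of the Jacobian locus $\sJ_g$ in the moduli space
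$\sA_g$ of principally polarized abelian varieties. Faber \cite{Fa}
observed that its tautological projection $\taut([\sJ_g])$ is
equivalent to the collection of all integrals
$\int_{\Mb_g}\lambda_g\,P(\lambda_1,\dots,\lambda_g)$, and he gave an
algorithm for them. The class has been tabulated for $g\leq 11$.
The recent paper \cite[Section 1.3]{T} records that no closed formula
for it is known.

In this paper we prove such a formula. Put
$$
\chi(z)=\sum_{k\geq1}\frac{(2k)!}{B_{2k}}\,\ch_{2k-1}(\E)\,z^{2k-2},
$$
where $\E$ is the Hodge bundle. We show that for every $m\geq2$
\begin{equation}\label{E:intro}
\sum_{g\geq2}\int_{\Mb_g}\lambda_g\,\chi(z_1)\cdots\chi(z_m)
=\frac1{2^m}\sum_{T}\prod_{v\in T}\frac{Z_v^{|v|-2}}{2\sin(Z_v/2)}.
\end{equation}
Here $T$ runs over the trees with $m$ edges, the two halves of the
$i$-th edge carry $z_i$ and $-z_i$, and $Z_v$ is the sum of the $|v|$
variables at the vertex $v$. Each term on the right has poles through
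the origin, but they cancel. The class $\taut([\sJ_g])$ is then an
explicit residue of these functions (Theorem \ref{Thm2}). The formula
extends to integrals with $\psi$ classes. It also extends to integrals
without $\lambda_g$, if trees are replaced by graphs and sines by the
Witten-Kontsevich $n$-point functions.

The strategy is that of Eynard-Mulase-Safnuk \cite{EMS} and Chen
\cite{C}: a recursion of cut-join type is written as the regular part
of an identity between Laurent series. Our recursion is Mumford's
formula \cite{Mu}, and our initial condition is the $\lambda_g$
formula \cite{FP2}, which is the framed vertex at framing zero.
Faber and Pandharipande \cite{FP1} turned Mumford's formula into
differential equations, and Givental \cite{Gi} recognized these as
quadratic Hamiltonians. Liu and Xu \cite{LX} already used products of
$n$-point functions at $z$ and $-z$, with their unstable terms, for a
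single edge. The case $m=1$ of our formula is the evaluation of
$\lambda_g\lambda_{g-1}\lambda_{g-2}$ in \cite{FP1}. The new point is
that, for a suitable order of expansion, all the regular parts can be
taken at the very end, and that for $m\geq2$ without marked points
there is then nothing to discard. The proof is short.

We should say in what sense the result is closed. It is a finite sum,
and not a product formula. The methods of \cite{Fa,FP1,Gi} express each
integral by stable graphs decorated with genera, $\psi$ classes and
$\kappa$ classes, and the number of terms grows with $g$. In
\eqref{E:intro} the genera, the stability condition and the
decorations are gone, and one elementary function serves all genera.
As applications we obtain new exact evaluations and large genus
asymptotics. We do not construct an Eynard-Orantin recursion for these
integrals, and we say nothing about the non-tautological part of
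$[\sJ_g]$.

Section \ref{Sec2} collects the known results that we use, and the
theorems are stated in Section \ref{Sec3}. The poles are shown to
cancel in Section \ref{Sec4}, and Section \ref{Sec5} sets up the
expansions. Sections \ref{Sec6} and \ref{Sec7} treat the two sides of
the formula and finish the proofs. The applications are in Section
\ref{Sec8}.

\section{Mumford's Formula and the $\lambda_g$ Formula}\label{Sec2}

Let $\Mb_{g,n}$, $2g-2+n>0$, be the moduli stack of stable curves,
with cotangent classes $\psi_j$ and Hodge classes $\lambda_i=c_i(\E)$.
Write
$$
\chi_k=\frac{(2k)!}{B_{2k}}\,\ch_{2k-1}(\E),\qquad
\chi(z)=\sum_{k\geq1}\chi_kz^{2k-2},
$$
where $B_{2k}$ is the Bernoulli number. For example
$\chi_1=12\lambda_1$. Mumford \cite{Mu} proved that $\ch_{2k}(\E)=0$
for $k\geq1$, so that
\begin{equation}\label{E:chern}
\sum_{i}\lambda_ix^i=\exp\Big(\sum_{k\geq1}
\frac{B_{2k}}{2k(2k-1)}\,\chi_k\,x^{2k-1}\Big).
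\end{equation}
His formula for the odd components, in the pointed form of
\cite{Fa}, is
\begin{equation}\label{E:mumford}
\chi_k=\kappa_{2k-1}-\sum_{j=1}^n\psi_j^{2k-1}
+\frac12\sum_{\xi}\xi_*\Big(\sum_{a+b=2k-2}\psi^a(-\psi')^b\Big).
\end{equation}
Here $\kappa_r$ is the push forward of $\psi_{n+1}^{r+1}$ from
$\Mb_{g,n+1}$. The map $\xi$ runs over the gluing map from
$\Mb_{g-1,n+2}$ and the gluing maps from
$\Mb_{h,|J|+1}\times\Mb_{h',|J'|+1}$, for the ordered stable
splittings $h+h'=g$, $J\sqcup J'=[n]$. The classes $\psi,\psi'$ belong
to the two branches of the node, and $[n]=\{1,\dots,n\}$.

Under a separating gluing map $\E$ pulls back to a direct sum, so
$\chi_k$ is additive and $\lambda_g$ becomes $\lambda_h\lambda_{h'}$.
Under the non-separating one, $\chi_k$ pulls back to $\chi_k$ and
$\lambda_g$ to zero. The bundle $\E$ is compatible with forgetting
points.

The series to be computed are
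\begin{align*}
H(z_1,\dots,z_m;y_1,\dots,y_n)&=\sum_{g}\int_{\Mb_{g,n}}
\frac{\lambda_g\,\chi(z_1)\cdots\chi(z_m)}{\prod_{j}(1-y_j\psi_j)},\\
\widetilde H(z_1,\dots,z_m;y_1,\dots,y_n)&=\sum_{g}\int_{\Mb_{g,n}}
\frac{\chi(z_1)\cdots\chi(z_m)}{\prod_{j}(1-y_j\psi_j)},
\end{align*}
summed over the $g$ with $2g-2+n>0$. By dimension, a monomial in $z$
and $y$ receives a contribution from at most one genus. Thus both
series lie in $\Q[[z,y]]$, and no genus parameter is needed. By
\eqref{E:chern}, the series $\widetilde H$ determine all Hodge
integrals.

Define $b_g$ and $w_r$ by
$$
S(Z)=\frac{Z/2}{\sin(Z/2)}=\sum_{g\geq0}b_gZ^{2g},\qquad
w_r(Z)=Z^{r-3}S(Z)=\frac{Z^{r-2}}{2\sin(Z/2)}.
$$
The $\lambda_g$ formula of Faber and Pandharipande \cite{FP2} states
that
$$
\int_{\Mb_{g,n}}\lambda_g\,\psi_1^{a_1}\cdots\psi_n^{a_n}
=\binom{2g-3+n}{a_1,\dots,a_n}b_g .
$$
It also follows from the Mari\~no-Vafa formula at framing zero
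\cite{LLZ}. Introduce the unstable terms
$$
U(y_1)=\frac1{y_1^2},\qquad U(y_1,y_2)=\frac1{y_1+y_2},\qquad
U(y_1,\dots,y_n)=0\quad(n\geq3).
$$
Then the $\lambda_g$ formula reads, for $n\geq1$,
\begin{equation}\label{E:lambdag}
H(\emptyset;y_1,\dots,y_n)+U(y_1,\dots,y_n)=w_n(y_1+\dots+y_n).
\end{equation}
The corresponding series without $\lambda_g$,
\begin{equation}\label{E:W}
W(y_1,\dots,y_n)=\widetilde H(\emptyset;y_1,\dots,y_n)+U(y_1,\dots,y_n),
\end{equation}
is the Witten-Kontsevich $n$-point function. Okounkov \cite{Ok} gave
an explicit integral formula for it. Our proofs use only its
definition.

\section{The Jacobian Class}\label{Sec3}

Call the $2m+n$ symbols
$$
z_1,\ -z_1,\ \dots,\ z_m,\ -z_m,\ y_1,\ \dots,\ y_n
$$
\emph{flags}. A \emph{graph} is a partition of the set of flags into
non-empty blocks, called vertices. Its $i$-th edge joins the vertex
containing $z_i$ to the vertex containing $-z_i$. A \emph{tree} is a
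connected graph with $m+1$ vertices. For a vertex $v$, let $|v|$ be
the number of its flags and $Z_v$ their sum. Define
\begin{align*}
G(z_1,\dots,z_m;y_1,\dots,y_n)&=\frac1{2^m}\sum_{\text{trees}}\
\prod_{v}w_{|v|}(Z_v),\\
\widetilde G(z_1,\dots,z_m;y_1,\dots,y_n)&=\frac1{2^m}
\sum_{\text{connected graphs}}\ \prod_{v}W(v).
\end{align*}
Here $W(v)$ is $W$ evaluated at the flags of $v$. The vertex
$\{z_i,-z_i\}$ occurs in a connected graph only when $(m,n)=(1,0)$,
and for this vertex we omit the term $U$ in \eqref{E:W}.

Write $G_m=G(z_1,\dots,z_m;\emptyset)$, and similarly
$\widetilde G_m$. For example
\begin{equation}\label{E:G1}
G_1=\frac1{8z^2\sin^2(z/2)}
=\frac1{2z^4}+\frac1{24z^2}+\frac1{480}+\frac{z^2}{12096}+\cdots.
\end{equation}
For $m\geq1$ we expand $G$ and $\widetilde G$ in the range
$|z_1|\gg\dots\gg|z_m|\gg|y_j|$, as made precise in Section
\ref{Sec5}. The subscript $+$ denotes the regular part, that is, the
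sum of the terms with no negative exponent.

\begin{theorem}\label{Thm1}
\leavevmode
\begin{enumerate}
\item For $m\geq2$ the function $G_m$ is holomorphic at the origin,
and its Taylor series is $H(z_1,\dots,z_m;\emptyset)$.
\item For all $m\geq1$ and $n\geq0$, we have $H=G_+$ and
$\widetilde H=\widetilde G_+$.
\end{enumerate}
\end{theorem}

We now recall the tautological projection, following
\cite[Section 1]{T}. By van der Geer \cite{vdG}, the subring
$R^*(\sA_g)$ of the rational Chow ring generated by the $\lambda_i$ is
the cohomology ring of the Lagrangian Grassmannian $LG_{g-1}$. On a
toroidal compactification,
$$
\gamma_g:=\int_{\overline{\sA}_g}\lambda_1\cdots\lambda_g
=\prod_{i=1}^g\frac{|B_{2i}|}{4i}.
$$
By \cite{CMOP}, the pairing
$\langle\alpha,\delta\rangle=\int_{\overline{\sA}_g}
\overline\alpha\,\overline\delta\,\lambda_g$ does not depend on the
extensions $\overline\alpha,\overline\delta$, and it is perfect on
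$R^*(\sA_g)$. The projection $\taut(\alpha)$ is the element of
$R^*(\sA_g)$ which pairs with $R^*(\sA_g)$ as $\alpha$ does. The class
$[\sJ_g]$ is the push forward of the fundamental class of the space of
curves of compact type under the Torelli map. It satisfies
$\langle[\sJ_g],\delta\rangle=\int_{\Mb_g}\lambda_g\,\delta$.

For a strict partition $\nu=(\nu_1>\dots>\nu_\ell>0)$, let
\begin{equation}\label{E:sigma}
\sigma_\nu=[x^\nu]\ \Delta(x)\prod_{a=1}^\ell
\Big(\sum_i\lambda_ix_a^i\Big),\qquad
\Delta(x)=\prod_{1\leq a<b\leq\ell}\frac{1-x_b/x_a}{1+x_b/x_a},
\end{equation}
where $\Delta$ is expanded in the ratios $x_b/x_a$. This is Schur's
$Q$-function \cite[III.8]{Mac}. By Pragacz \cite[Section 6]{Pr}, the
$\sigma_\nu$ with $\nu_1\leq r$ are the Schubert classes of $LG_r$.
The class dual to $\sigma_\nu$ is $\sigma_{\nu^\vee}$, where
$\nu^\vee$ is the complement of $\nu$ in $\{1,\dots,r\}$, and
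$\lambda_1\cdots\lambda_r$ is the class of a point. Finally, let
$$
L(u)=\sum_{k\geq1}\frac{B_{2k}}{2k(2k-1)}u^{2k-1}
$$
be Stirling's series.

\begin{theorem}\label{Thm2}
For every $g\geq2$,
$$
\taut([\sJ_g])=\prod_{i=1}^g\frac{4i}{|B_{2i}|}\cdot
\sum_\nu c_\nu\,\sigma_{\nu^\vee}.
$$
The sum is over the strict partitions $\nu$ of $2g-3$ with parts at
most $g-1$, the complement is taken in $\{1,\dots,g-1\}$, and
\begin{equation}\label{E:cnu}
c_\nu=[x^\nu]\ \Delta(x)\sum_{m=1}^{|\nu|}\frac1{m!}\,
\Res_{z=0}\ G_m(z_1,\dots,z_m)\prod_{i=1}^m
\Big(\sum_{a=1}^{\ell}L(x_a/z_i)\Big).
\end{equation}
\end{theorem}

The residue is the coefficient of $(z_1\cdots z_m)^{-1}$. Only the
part of degree $|\nu|$ in $x$ of the last product matters, and this
part is a Laurent polynomial in $z$. So \eqref{E:cnu} is a finite sum.

\section{Cancellation of Poles}\label{Sec4}

For a set of indices $I$ we write $z_I=(z_i)_{i\in I}$. In this
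section and the following ones, a sum $\sum_{I,J}$ runs over the
ordered decompositions $I\sqcup I'=[m-1]$, $J\sqcup J'=[n]$, with
empty parts allowed. We write $z'=(z_1,\dots,z_{m-1})$.

\begin{lemma}\label{Lemma1}
For $m\geq1$ and $n\geq0$,
\begin{align*}
G(z;y)&=\frac12\sum_{I,J}G(z_I;z_m,y_J)\,G(z_{I'};-z_m,y_{J'}),\\
\widetilde G(z;y)&=\frac12\sum_{I,J}\widetilde G(z_I;z_m,y_J)\,
\widetilde G(z_{I'};-z_m,y_{J'})
+\frac12\,\widetilde G(z';z_m,-z_m,y).
\end{align*}
For $(m,n)=(1,0)$ the term $U$ is omitted from the last summand.
\end{lemma}

\begin{proof}
Cut the $m$-th edge, and treat $z_m$ and $-z_m$ as two more flags of
type $y$. This does not change the vertices. A tree falls into two
trees, one containing $z_m$ and the other $-z_m$, and every such pair
arises exactly once. A connected graph either falls into two connected
graphs in the same way, or stays connected. The factor $\frac12$ is
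the one attached to the edge that was cut.
\end{proof}

\begin{lemma}\label{Lemma2}
Let $m\geq1$. For generic $z$ the function $G(z_1,\dots,z_m;y)$ of one
variable $y$ is holomorphic at $y=0$, and vanishes there.
\end{lemma}

\begin{proof}
Every vertex of a tree with at least one edge contains some flag
$\pm z_i$, and never both $z_i$ and $-z_i$. So $Z_v$ is a non-zero
linear form in $z$ at $y=0$, which gives the first claim. A tree with
the flag $y$ is a tree without it, together with the choice of a
vertex $v$. Since $w_{r+1}(Z)=Zw_r(Z)$, adding $y=0$ at $v$ multiplies
the weight of the tree by $Z_v$. The second claim follows from
$\sum_vZ_v=0$.
\end{proof}

\begin{proposition}\label{Prop1}
For $m\geq2$, the poles of the meromorphic function $G_m$ on
$\mathbb{C}^m$ lie on the hyperplanes
$$
\epsilon_1z_1+\dots+\epsilon_mz_m=2\pi l,\qquad
\epsilon_i\in\{0,\pm1\},\quad l\in\mathbb{Z}\setminus\{0\}.
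$$
In particular $G_m$ is holomorphic at the origin.
\end{proposition}

\begin{proof}
The poles of $w_r$ lie in $2\pi\mathbb{Z}$, and $0$ is a pole only for
$r=1,2$. So we must show that $G_m$ is regular at a generic point of
each of the hyperplanes $z_i=0$ and $z_i=\pm z_j$, $i\neq j$.
Relabelling the flags shows that $G_m$ is symmetric, and even in each
variable. It is therefore enough to treat $z_1=z_2$ and $z_m=0$.

Two edges of a tree share at most one vertex, and the pole of $w_2$ is
simple. Hence $(z_1-z_2)G_m$ is regular at a generic point of
$z_1=z_2$. It is antisymmetric in $z_1,z_2$, so it vanishes there.
Thus $G_m$ has no pole along $z_1=z_2$.

For $z_m=0$ we use Lemma \ref{Lemma1} with $n=0$. The terms in which
$I$ and $I'$ are both non-empty are regular by Lemma \ref{Lemma2}.
Since $m\geq2$ there are exactly two other terms, and their sum is
$$
\tfrac12\,w_1(z_m)\big(G(z';z_m)+G(z';-z_m)\big).
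$$
The bracket is even in $z_m$, and vanishes at $z_m=0$ by Lemma
\ref{Lemma2}. It therefore cancels the double pole of $w_1$.
\end{proof}

\section{Some Formal Expansions}\label{Sec5}

For $I=\{i_1<\dots<i_r\}$ let $\Q((z_I))$ be the field of iterated
Laurent series $\Q((z_{i_1}))\cdots((z_{i_r}))$. Put
$$
\sK=\Q((z_1))\cdots((z_m))[[y_1,\dots,y_n]].
$$
In this ring, for instance, $1/(z_1+z_2)=\sum_{a\geq0}(-z_2)^az_1^{-a-1}$.

Let $m\geq1$. Each vertex factor of $G$ or $\widetilde G$ is a power
series if $|v|\geq3$ or $v=\{z_i,-z_i\}$. Otherwise it is a power
series divided by a power of $Z_v$, and $Z_v$ is non-zero at $y=0$
because the graph is connected. Such a $Z_v$ is invertible in $\sK$.
This defines the expansions $G,\widetilde G\in\sK$, and their regular
parts $G_+,\widetilde G_+\in\Q[[z,y]]$.

For $f\in\sK$, let $f_\oplus$ be the sum of the terms in which
$z_1,\dots,z_{m-1}$ have non-negative exponents. No condition is put
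on $z_m$. Clearly $f_+=(f_\oplus)_+$.

\begin{lemma}\label{Lemma3}
Let $I\sqcup I'=[m-1]$.
\begin{enumerate}
\item Let $I\neq\emptyset$. The expansion of $G(z_I;\pm z_m,y_J)$ in
$\sK$ is obtained by putting $u=\pm z_m$ in the expansion of
$G(z_I;u,y_J)$ in $\Q((z_I))[[u,y_J]]$. The same holds for
$\widetilde G$, also with two variables put equal to $z_m$ and $-z_m$.
\item If $f\in\Q((z_I))((z_m))[[y]]$ and
$f'\in\Q((z_{I'}))((z_m))[[y]]$, then $(ff')_\oplus=f_\oplus f'_\oplus$.
\end{enumerate}
\end{lemma}

\begin{proof}
The substitution in (1) is a ring homomorphism from
$\Q((z_I))[[u,y_J]]$ to $\sK$, so it preserves the inverses of the
forms $Z_v$. Here we use that $z_m$ comes after all the $z_i$,
$i\in I$. The case of two variables is the same.

For (2), the coefficient of a monomial in $z_m$ and $y$ in $ff'$ is a
finite sum of products $aa'$, with $a\in\Q((z_I))$ and
$a'\in\Q((z_{I'}))$. These two series have no variable in common. So
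each term of $aa'$ is the product of a unique term of $a$ and a unique
term of $a'$, and it has no negative exponent exactly when neither of
them has one.
\end{proof}

\section{The Hodge Side}\label{Sec6}

We now write Mumford's formula as a cut-join equation of the same shape
as Lemma \ref{Lemma1}. Put
$$
H^*(z_I;u,y_J)=
\begin{cases}
H(z_I;u,y_J)&\text{if }I\neq\emptyset,\\
H(\emptyset;u,y_J)+U(u,y_J)&\text{if }I=\emptyset,
\end{cases}
$$
where $1/(u+y_j)$ is expanded in powers of $y_j$. Define
$\widetilde H^*$ in the same way.

\begin{proposition}\label{Prop2}
For $m\geq1$ and $n\geq0$,
\begin{align*}
H(z;y)&=\Big(\frac12\sum_{I,J}H^*(z_I;z_m,y_J)\,
H^*(z_{I'};-z_m,y_{J'})\Big)_+,\\
\widetilde H(z;y)&=\Big(\frac12\sum_{I,J}\widetilde H^*(z_I;z_m,y_J)\,
\widetilde H^*(z_{I'};-z_m,y_{J'})\Big)_+
+\frac12\,\widetilde H(z';z_m,-z_m,y).
\end{align*}
\end{proposition}

\begin{proof}
Write $u=z_m$, and consider the first identity. Only $u$ can have a
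negative exponent in the sum. Exchanging $(I,J)$ with $(I',J')$ shows
that the sum is even in $u$. So it is enough to compare the
coefficients of $u^{2k-2}$ for $k\geq1$. On the left this coefficient
is
\begin{equation}\label{E:coef}
\sum_g\int_{\Mb_{g,n}}\chi_k\cdot\Omega,\qquad
\Omega=\frac{\lambda_g\,\chi(z_1)\cdots\chi(z_{m-1})}
{\prod_{j=1}^n(1-y_j\psi_j)}.
\end{equation}
On the right we separate the unstable terms from the series $H$, and
obtain four types of products.

\smallskip\noindent
Type I: two stable factors. On a separating boundary divisor
$\lambda_g$ is multiplicative and each $\chi(z_i)$ is additive. The
choice of a summand for each $\chi(z_i)$ is the decomposition
$I\sqcup I'$. Hence the coefficient of $u^{2k-2}$ in
$\frac12\sum H(z_I;u,y_J)H(z_{I'};-u,y_{J'})$ is the contribution to
\eqref{E:coef} of the separating terms of \eqref{E:mumford}.

\smallskip\noindent
Type II: a stable factor times $u^{-2}$. These products add up to
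$$
\frac1{2u^2}\big(H(z';u,y)+H(z';-u,y)\big).
$$
The coefficient of $u^{2k-2}$ is
$\sum_g\int_{\Mb_{g,n+1}}\psi_{n+1}^{2k}\,\Omega$. The spaces
$\Mb_{0,3}$ and $\Mb_{1,1}$ contribute nothing, because $2k\geq2$
exceeds their dimension. In all other cases we can forget the last
point. The class $\psi_{n+1}$ annihilates the difference between
$\psi_j$ and its pull back, so we obtain
$\sum_g\int_{\Mb_{g,n}}\kappa_{2k-1}\Omega$.

\smallskip\noindent
Type III: a stable factor times $1/(y_j\pm u)$. Fix $j$, and write
$H(z';u,y_{[n]\setminus\{j\}})=\sum_bh_bu^b$. The two products add up
to
$$
\frac12\sum_bh_b\Big(\frac{(-u)^b}{u+y_j}+\frac{u^b}{y_j-u}\Big)
=\frac12\sum_{a,b\geq0}\big((-1)^{a+b}-1\big)h_b\,y_j^a\,u^{b-a-1}.
$$
The coefficient of $u^{2k-2}$ is $-\sum_ay_j^ah_{a+2k-1}$, which is
$-\sum_g\int_{\Mb_{g,n}}\psi_j^{2k-1}\Omega$.

\smallskip\noindent
Type IV: two unstable factors. These products contain only negative
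powers of $u$.

\smallskip
The non-separating term of \eqref{E:mumford} is killed by $\lambda_g$.
So the four types add up to \eqref{E:coef}, and the first identity is
proved.

Without $\lambda_g$ the four types are computed in the same way. The
non-separating term now contributes the coefficient of $u^{2k-2}$ in
$\frac12\widetilde H(z';u,-u,y)$, which is an even power series in $u$.
This gives the second identity.
\end{proof}

\section{The Tree Side}\label{Sec7}

\begin{proof}[Proof of Theorem \ref{Thm1}]
We prove (2) by induction on $m\geq1$, for all $n$ at once. We claim
that
\begin{equation}\label{E:step}
G(z_I;\pm z_m,y_J)_\oplus=H^*(z_I;\pm z_m,y_J)
\qquad\text{for all } I\subset[m-1],\ J\subset[n].
\end{equation}
If $I=\emptyset$, there is a single tree, with one vertex, and
\eqref{E:step} is the $\lambda_g$ formula \eqref{E:lambdag}. This is
the only case when $m=1$. If $I\neq\emptyset$, then \eqref{E:step} is
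the induction hypothesis for $|I|$ edges and $|J|+1$ marked points,
combined with Lemma \ref{Lemma3}(1).

Apply the operation $\oplus$ to the first identity of Lemma
\ref{Lemma1}. By Lemma \ref{Lemma3}(2) and \eqref{E:step},
$$
G(z;y)_\oplus=\frac12\sum_{I,J}H^*(z_I;z_m,y_J)\,H^*(z_{I'};-z_m,y_{J'}).
$$
By Proposition \ref{Prop2}, the regular part of the right side is
$H(z;y)$. Hence $G_+=H$.

The argument for $\widetilde G$ is the same, with \eqref{E:W} in place
of \eqref{E:lambdag}. For the additional term we need
$$
\widetilde G(z';z_m,-z_m,y)_\oplus=\widetilde H(z';z_m,-z_m,y).
$$
For $m\geq2$ this follows from the induction hypothesis and Lemma
\ref{Lemma3}(1). For $m=1$ it is \eqref{E:W}, since the term $U$ is
zero if $n\geq1$ and is omitted if $n=0$. This proves (2).

For $m\geq2$, Proposition \ref{Prop1} shows that $G_m$ is holomorphic
at the origin. Its expansion in $\sK$ is then its Taylor series, since
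the two agree after multiplication by the product of the denominators.
So $(G_m)_+=G_m$, and (1) follows from (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Insert \eqref{E:chern} into \eqref{E:sigma} and expand the exponential:
$$
\sigma_\nu=[x^\nu]\ \Delta(x)\sum_{m=1}^{|\nu|}\frac1{m!}
\sum_{k_1,\dots,k_m\geq1}\ \prod_{i=1}^m\Big(\chi_{k_i}\,
\frac{B_{2k_i}}{2k_i(2k_i-1)}\sum_ax_a^{2k_i-1}\Big).
$$
Only terms with $\sum(2k_i-1)=|\nu|=2g-3$ contribute. For these,
Theorem \ref{Thm1} gives
$$
\int_{\Mb_g}\lambda_g\,\chi_{k_1}\cdots\chi_{k_m}
=\Res_{z=0}\ G_m\prod_iz_i^{1-2k_i}.
$$
Therefore $c_\nu=\int_{\Mb_g}\lambda_g\sigma_\nu
=\langle[\sJ_g],\sigma_\nu\rangle$. The pairing on $R^*(\sA_g)$ is
$\gamma_g$ times the Poincar\'e pairing of $LG_{g-1}$, so the basis
dual to the $\sigma_\nu$ consists of the classes
$\gamma_g^{-1}\sigma_{\nu^\vee}$. The theorem follows.
\end{proof}

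Faber \cite{Fa} also considers the projection to the ring generated by
the $\lambda_i$ on a toroidal compactification, which is the
cohomology ring of $LG_g$ \cite{vdG}. The same proof shows that it is
given by the formula of Theorem \ref{Thm2}, with $\widetilde G_m$ in
place of $G_m$. The sum is then over the strict partitions of $3g-3$
with parts at most $g$, and complements are taken in $\{1,\dots,g\}$.

\section{Some Consequences}\label{Sec8}

Put
$$
h(z)=w_2(z)=\frac1{2\sin(z/2)},\qquad
P(z)=h(z)^2=\frac1{z^2}+\sum_{l\geq1}\frac{(2l-1)|B_{2l}|}{(2l)!}z^{2l-2}.
$$
Since $G_1=P/(2z^2)$, the case $m=1$ of Theorem \ref{Thm1} gives
$$
\int_{\Mb_g}\lambda_g\,\chi_{g-1}=\frac{(2g-1)|B_{2g}|}{2\,(2g)!}.
$$
This is equivalent to the formula for
$\lambda_g\lambda_{g-1}\lambda_{g-2}$ in \cite{FP1}. For larger $m$,
Mumford's formula leads to convolutions of Bernoulli numbers. These
collapse when all the indices but one are fixed.

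\begin{corollary}\label{Cor1}
Fix an odd $m$ and $k_2,\dots,k_m\geq1$, and define $k_1$ by
$\sum(2k_i-1)=2g-3$. There are finitely many polynomials $A_j$ such
that, for all large $g$,
$$
\int_{\Mb_g}\lambda_g\,\chi_{k_1}\cdots\chi_{k_m}
=\sum_jA_j(g)\,\frac{|B_{2g-2j}|}{(2g-2j)!}.
$$
The first new case is, for all $g\geq3$,
\begin{equation}\label{E:new}
\int_{\Mb_g}\lambda_g\,\chi_1^2\,\chi_{g-2}
=\frac{|B_{2g}|+|B_{2g-2}|}{24\,(2g-5)!}.
\end{equation}
\end{corollary}

\begin{proof}
In a tree, only the two ends of the first edge involve $z_1$. Their
weights are expanded by Taylor's formula in $z_2,\dots,z_m$, and the
total degree of the other factors is bounded below. So the coefficient
in $G_m$ of a fixed monomial in $z_2,\dots,z_m$ is a finite linear
combination of functions $z_1^ah^{(i)}(z_1)h^{(l)}(z_1)$,
$a\in\mathbb{Z}$. Each $h^{(i)}h^{(l)}$ is $P$ times a polynomial in
$\cot(z_1/2)$, and $P^{(r)}$ is $P$ times such a polynomial of degree
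exactly $r$. Hence the coefficient is a finite linear combination of
functions $z_1^aP^{(r)}(z_1)$. The expansion of $P$ gives the first
claim.

For $m=3$ there are $8$ stars and $24$ paths. With
$e_{ji}=h(z_j+z_i)+h(z_j-z_i)$, their sum is
$$
G_3=\frac{w_1(z_1)w_1(z_2)w_1(z_3)}4\Big(\sum_{\pm,\pm}S(z_1\pm z_2\pm z_3)
-\sum_{j=1}^3\frac{\prod_{i\neq j}e_{ji}}{w_1(z_j)}\Big).
$$
Put $z_1=z$. Since $G_3$ is holomorphic at the origin, $G_3(z,0,0)$ is
$h/(4z)$ times the coefficient of $z_2^2z_3^2$ in the bracket. In the
first sum this coefficient is $S''''=zh''''+4h'''$. In the term $j=1$
it is $z(h'')^2/h$. For $\{j,i\}=\{2,3\}$ the $j$-th term is
$$
\frac{4z_j^4}{z_j^2-z_i^2}\Big(h'+\frac{z_j^2}6h'''-\frac{z_i^2}{24}h'
+\cdots\Big),
$$
where the omitted terms have degree at least $4$ in $z_2,z_3$. In the
sum of these two terms the coefficient is $\frac23h'''-\frac16h'$.
Therefore
$$
G_3(z,0,0)=\frac h{4z}\Big(zh''''-\frac{z(h'')^2}h+\frac{10}3h'''
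+\frac16h'\Big).
$$
From $(h')^2=h^4-\frac14h^2$ we get $h''=2h^3-\frac14h$, and then
$P''=6P^2-P$ and $P''''=120P^3-30P^2+P$. These relations turn the last
expression into
$$
5P^3-P^2+\frac1z\Big(\frac54P^2-\frac1{12}P\Big)'
=\frac1{24}\Big(P''''+P''+\frac{5P'''+3P'}z\Big).
$$
The coefficient of $z^{2g-6}$ is the right side of \eqref{E:new}.
\end{proof}

These values can be compared with the table in \cite[Section 1.3]{T}.
For $g=3$, formula \eqref{E:new} gives $G_3(0,0,0)=1/420$. Together
with \eqref{E:G1}, formula \eqref{E:cnu} becomes
$$
c_{(2,1)}=\frac2{360}\cdot\frac1{12096}
+\frac1{3!\cdot12^3}\cdot\frac1{420}=\frac1{1451520}=2\gamma_3,
$$
in agreement with $\taut([\sJ_3])=2$. For $g=6$ the tabulated class,
written in the Schubert basis, is
$$
\taut([\sJ_6])=768\,\sigma_{321}+2304\,\sigma_{42}
+\frac{948096}{691}\,\sigma_{51}.
$$
In $R^9(\sA_6)$ one has $\chi_1^2\chi_4=69120\,\sigma_{432}$. So
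\eqref{E:new} gives the last coefficient as
$$
\frac{|B_{12}|+|B_{10}|}{24\cdot7!\cdot69120\cdot\gamma_6}
=\frac{948096}{691}.
$$
The prime factor $823$ of this numerator comes from
$|B_{12}|+|B_{10}|=2\cdot823/5005$.

When all the indices grow, the poles of $G_m$ determine the size of the
integrals.

\begin{corollary}\label{Cor2}
Fix an odd $m\geq3$ and $\delta>0$. Let $\sum_{i=1}^m(2k_i-1)=2g-3$,
and put $N=\sum2k_i$ and $\theta_i=2k_i/N$. As $g\to\infty$, uniformly
for $\theta_1,\dots,\theta_m\geq\delta$,
$$
\int_{\Mb_g}\lambda_g\,\chi_{k_1}\cdots\chi_{k_m}\ \sim\
\frac2{(2\pi)^{2g}}\binom{N}{2k_1,\dots,2k_m}
\prod_{i=1}^m\frac{\pi\theta_i}{\sin\pi\theta_i}.
$$
\end{corollary}

\begin{proof}
The numbers $\beta_j=(2\pi)^{2j}b_j=2(1-2^{1-2j})\zeta(2j)$ lie in
$[1,2]$ and tend to $2$. Write $M(a)$ for the multinomial coefficient
with lower entries $a=(a_1,\dots,a_m)$. Expanding powers of
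$\sum\theta_i=1$, and noting that the largest term of
$(\sum\theta_i)^N$ has exponent $2k$, we get
\begin{equation}\label{E:mult}
M(a)\leq\prod_i\theta_i^{-a_i},\qquad
M(2k)\geq(N+1)^{-m}\prod_i\theta_i^{-2k_i}.
\end{equation}

The integral is the coefficient of $\prod z_i^{2k_i}$ in
$z_1^2\cdots z_m^2G_m=A+A'$, where
$$
A=\frac1{2^m}\prod_iS(z_i)\sum_{\epsilon\in\{\pm1\}^m}
w_m(\epsilon_1z_1+\dots+\epsilon_mz_m)
$$
is the contribution of the stars. Since $m\geq3$, the function $A$ is
holomorphic at the origin, and by Proposition \ref{Prop1} so is $A'$.
In a tree which is not a star, every vertex has at most $m-1$ flags.
Hence $A'$ is holomorphic wherever all the sums of $m-1$ of the
$|z_i|$ are less than $2\pi$. The polydiscs with radii
$2\pi(1+\delta)\theta_i$ lie in a fixed compact subset of this domain.
By Cauchy's estimate, the coefficient of $A'$ is
$O\big((2\pi(1+\delta))^{-N}\prod\theta_i^{-2k_i}\big)$. Since
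$N=2g-3+m$, this is $o(b_gM(2k))$ by \eqref{E:mult}.

The coefficient of $A$, divided by $b_gM(2k)$, is
$$
\sum_{j}\frac{\beta_{g-|j|}}{\beta_g}\cdot\frac{M(2k-2j)}{M(2k)}
\prod_i\beta_{j_i},
$$
summed over $0\leq j_i\leq k_i$ with $|j|=\sum j_i\leq g$. By
\eqref{E:mult} each term is at most $2^{m+1}(N+1)^m(1-\delta)^{2|j|}$,
so the terms with $|j|>N^{1/3}$ add up to $o(1)$. The other terms are
$(1+o(1))\prod_i\beta_{j_i}\theta_i^{2j_i}$, uniformly in $j$. The sum
is therefore asymptotic to $\prod_iS(2\pi\theta_i)$. Since
$b_g\sim2(2\pi)^{-2g}$, the corollary follows.
\end{proof}

\end{document}
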